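# A short Fourier proof of the Schick–Wefelmeyer expansion for the density of a linear process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schick and Wefelmeyer (2007) showed that the stationary density of an invertible linear process can be estimated at rate $n^{-1/2}$, uniformly on the line, by convolving two residual-based kernel estimators. We give a short, self-contained proof of their main theorem, a uniform stochastic expansion of this estimator. The proof bounds the $L_1$-norm of the Fourier transform of the remainder. It consists of two elementary lemmas, one Taylor expansion and one algebraic identity. It covers the full range of tuning parameters in the original theorem, and gives a stronger conclusion under a weaker assumption on the innovations.

## 1. Introduction

### Setting

Let $\varepsilon_j$, $j\in\mathbb Z$, be i.i.d. with mean zero, finite variance $\sigma^2$ and density $f$. Let
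$$
X_j=\sum_{s\ge0}\varphi_s\varepsilon_{j-s},\qquad Y_j=X_j-\varepsilon_j,\qquad\text{where }\varphi_0=1\text{ and }\sum_s|\varphi_s|<\infty .
$$
Let $N\le\infty$ be the number of indices $s\ge1$ with $\varphi_s\ne0$, and assume $N\ge1$. Then $Y_0$ has a density $g$, and $X_0$ has density $h=f*g$. The invertibility assumption is:

**(I)** $\phi(z)=\sum_{s\ge0}\varphi_sz^s$ is bounded away from zero on $\{|z|\le1\}$.

Writing $1/\phi(z)=1-\sum_{s\ge1}\varrho_sz^s$, we then have $Y_j=\sum_{s\ge1}\varrho_sX_{j-s}$.

Let $p=p_n$ be positive integers with $p/n\to0$, and let $\hat\varrho_1,\dots,\hat\varrho_p$ be estimators of $\varrho_1,\dots,\varrho_p$. Put
$$
\Delta=(\hat\varrho_l-\varrho_l)_{l=1}^p,\qquad \mathbf X_{j-1}=(X_{j-l})_{l=1}^p,\qquad \hat Y_j=\sum_{l=1}^p\hat\varrho_lX_{j-l},\qquad \hat\varepsilon_j=X_j-\hat Y_j .
$$
We write $\mathbb P_nZ_j$ for the average $(n-p)^{-1}\sum_{j=p+1}^nZ_j$. Let $k$ be an integrable function with $\int k=1$, let $b=b_n>0$, and put $k_b(x)=k(x/b)/b$. The estimator of $h$ is
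$$
\hat h=\hat f*\hat g,\qquad \hat f(x)=\mathbb P_nk_b(x-\hat\varepsilon_j),\qquad \hat g(x)=\mathbb P_nk_b(x-\hat Y_j).
$$
Its expansion involves the processes
$$
\mathbb F_n(x)=\mathbb P_nf(x-Y_j)-h(x),\qquad \mathbb G_n(x)=\mathbb P_ng(x-\varepsilon_j)-h(x),
$$
$$
\mathbb H_n(x)=\sum_{l=1}^p\Delta_l\,E[X_0k_b(x-Y_l)],
$$
and the remainder is
$$
D_n=\hat h-h-\mathbb F_n-\mathbb G_n+f'*\mathbb H_n .
$$

The other assumptions of Schick and Wefelmeyer [8] are as follows. Here $m\ge2$ is an integer and $|\cdot|$ is the Euclidean norm.

**(Q)** $\sum_{s>p}|\varrho_s|=O(n^{-1/2-\zeta})$ for some $\zeta>0$.

**(R)** $|\Delta|^2=O_p(q/n)$ for some $q=q_n$ with $1\le q\le p$.

**(S)** $\sum_s s|\varphi_s|<\infty$.

**(F)** $f$ has a finite fourth moment and is absolutely continuous, and both $f'(x)$ and $xf'(x)$ are bounded and integrable.

**(K)** $k$ has bounded, continuous, integrable derivatives up to order two. Also $\int x^lk(x)\,dx=0$ for $l=1,\dots,m$, and $\int|x|^{2m}|k(x)|\,dx<\infty$.

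**(B)** $pq\,b^{-1}n^{-1/2}\to0$, $\ nb^{2m}=O(1)$, $\ n^{1/4}s_n\to0$ and $n^{1/2}bs_n=O(1)$, where
$$
s_n=b^{-1/2}n^{-1/2}+pq\,b^{-5/2}n^{-1}+b^{-3/2}n^{-1/2-\zeta}.
$$

### Known results

**Theorem A** ([8, Theorem 1]). *If* (I), (Q), (R), (S), (F), (K) *and* (B) *hold and $N\ge m-1\ge1$, then $\|D_n\|_\infty=o_p(n^{-1/2})$.*

Parametric rates for such plug-in density estimators go back to Frees [3] for independent data. For finite moving averages they are due to Saavedra and Cao [5] and to Schick and Wefelmeyer [7]. Later work treats weighted $L_1$-norms [9] and efficiency in the AR(1) model [10]. Truquet [11] treats nonlinear and heteroscedastic models with a finite-dimensional parameter, uniformly on compact intervals.

The only proof of Theorem A known to me is the original one. It works in the space variable and rests on ten lemmas, four corollaries and two auxiliary theorems [8, Sections 3–6 and 8–10]. These cover $L_p$-smoothness, tightness in $C_0(\mathbb R)$ and integrated covariance inequalities. They also give four separate expansions, of $\hat f$ and $\hat g$ in $L_2$ and of their convolutions in the supremum norm. A compactness criterion and two bounds for empirical processes of linear processes are imported from the authors' earlier papers.

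### What is new

We give a direct proof that needs none of this machinery. Write $\mathcal Fu(t)=\int e^{itx}u(x)\,dx$, and replace (F) by the following condition.

**(F₀)** $f$ is absolutely continuous, $f'\in L_2$, and $\int(1+|x|)|f'(x)|\,dx<\infty$.

**Theorem.** *If* (I), (Q), (R), (F₀), (K) *and* (B) *hold and $N\ge m-1\ge1$, then*
$$
2\pi\|D_n\|_\infty\le\|\mathcal FD_n\|_1=o_p(n^{-1/2}).
$$

A bounded integrable function is square-integrable, so (F) implies (F₀). The theorem therefore contains Theorem A.

The simplification has two sources. First, an integral over frequencies, unlike a supremum over $x$, commutes with expectation. Second moments at a single frequency therefore suffice, and no tightness argument is needed. Second, $e^{itY_j}$ is a product of independent factors, so the dependence can be handled by a telescoping sum.

The tools themselves are classical. The telescoping sum in Lemma 1 is the martingale projection decomposition, as used by Hannan [4]; see Wu and Mielniczuk [12] for martingale methods in density estimation. Sang, Sang and Xu [6] and Xiong and Xu [13] combine projections with Fourier transforms to estimate $\int h^2$ for an observed linear process, and [6] suggests that this could simplify proofs in kernel density estimation. Chesneau, Comte and Navarro [2] use Fourier analysis to study the $L_2$-risk in estimating convolutions of densities. The contribution here is the proof of the uniform expansion, with residuals from a growing number of estimated coefficients. It uses no result from any of the cited papers.

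## 2. Two lemmas

Assume the hypotheses of the theorem. By (B), $b\to0$. We take $n$ so large that $b\le1$ and $p\le n/2$. Constants $C$ never depend on $n$, on the frequency $t$, or on a lag. The norms $\|\cdot\|_1$ and $\|\cdot\|_2$ refer to Lebesgue measure, and $\operatorname{sd}(Z)=(E|Z-EZ|^2)^{1/2}$. Put
$$
\alpha=\mathcal Ff,\qquad \beta(t)=\mathcal Fg(t)=\prod_{s\ge1}\alpha(\varphi_st),\qquad \kappa=\mathcal Fk,\qquad \kappa_b(t)=\kappa(bt).
$$

We first translate (F₀) and (K). The functions $f(x)$ and $xf(x)$ are integrable and have integrable derivatives, so
$$
|Ee^{it\varepsilon_0}|+|E\varepsilon_0e^{it\varepsilon_0}|\le \frac{C}{1+|t|}. \tag{1}
$$
Next,
$$
(1+|t|)\alpha\in L_2,\qquad (1+|t|)^{m-1}\beta\in L_2,\qquad \alpha,\ \beta,\ t^m\alpha\beta\in L_1. \tag{2}
$$
The first claim is Plancherel's theorem for $f$ and $f'$. For the second, keep $m-1$ factors of $\beta$ with $\varphi_s\neq0$. Apply the first claim to one of them and (1) to the rest. The third claim follows from the first two by Cauchy–Schwarz.

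Finally, Plancherel's theorem for $k$ and $k''$, together with the vanishing moments of $k$, gives
$$
\kappa\text{ is bounded},\qquad (1+t^2)\kappa\in L_2,\qquad \kappa(t)-1=o(|t|^m)\ \text{ as }t\to0. \tag{3}
$$

**Lemma 1** (variances). *Let $W_j=\varepsilon_j$ or $W_j=Y_j$. For all $t\in\mathbb R$ and $l\ge1$,*
$$
\operatorname{sd}\big(\mathbb P_ne^{itW_j}\big)\le Cn^{-1/2},\qquad \operatorname{sd}\big(\mathbb P_nX_{j-l}e^{itW_j}\big)\le Cn^{-1/2}.
$$

*Proof.* We have $X_{j-l}=\sum_s\varphi_s\varepsilon_{j-l-s}$ with summable coefficients. By Minkowski's inequality it suffices to bound $\operatorname{sd}(\mathbb P_nZ_j)$ for $Z_j=e^{itW_j}$ and for $Z_j=\sigma^{-1}\varepsilon_{j-r}e^{itW_j}$, uniformly in $r\ge1$.

Write $W_j=\sum_{s\ge0}c_s\varepsilon_{j-s}$, and fix $\tau$ with $c_\tau\ne0$. Then $Z_j=\prod_{s\ge0}z_s(\varepsilon_{j-s})$, where $z_s(x)=e^{itc_sx}$, except that in the second case $z_r(x)$ carries the extra factor $x/\sigma$. In every case $E|z_s(\varepsilon_0)|^2=1$.

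Put $a_s=Ez_s(\varepsilon_0)$, so that $|a_s|\le1$, and put $\Pi_{j,s}=\prod_{u>s}z_u(\varepsilon_{j-u})$. Replacing the factors of $Z_j$ by their means, one at a time, gives
$$
Z_j-EZ_j=\sum_{s\ge0}M_{j,s},\qquad M_{j,s}=a_0\cdots a_{s-1}\,\big(z_s(\varepsilon_{j-s})-a_s\big)\,\Pi_{j,s}.
$$
The series converges in mean square: the remainder after term $s$ is $a_0\cdots a_s(\Pi_{j,s}-E\Pi_{j,s})$, and $\Pi_{j,s}\to1$ in mean square as $s\to\infty$.

For fixed $s$, the $M_{j,s}$ are martingale differences in $j$, and hence are orthogonal. Since the factors of $M_{j,s}$ are independent and $E|\Pi_{j,s}|^2=1$,
$$
\operatorname{sd}(\mathbb P_nZ_j)\le\sum_{s\ge0}\operatorname{sd}(\mathbb P_nM_{j,s})=(n-p)^{-1/2}\sum_{s\ge0}|a_0\cdots a_{s-1}|\operatorname{sd}\big(z_s(\varepsilon_0)\big).
$$
Each term of the last sum is at most $1$. If $s>\tau$ and $s\ne r$, then $|e^{ix}-1|\le|x|$ bounds the term by $|a_\tau|\,\sigma|tc_s|$. This is at most $C|c_s|$, because $|ta_\tau|\le C$ by (1), whether or not $r=\tau$. The sum is thus at most $\tau+2+C\sum_s|c_s|$. ∎

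**Lemma 2** (means). *The vector $\mu(t)=E[\mathbf X_{j-1}e^{itY_j}]\in\mathbb C^p$ satisfies*
$$
|\mu(t)|\le C(1+|t|)^{1-m}.
$$
*In particular, $|t\mu(t)|\le C$.*

*Proof.* Put $v_r=E[\varepsilon_{-r}e^{itY_0}]$ for $r\ge1$. By stationarity, $\mu_l(t)=\sum_{s\ge0}\varphi_sv_{l+s}$. Minkowski's inequality gives $|\mu(t)|^2\le C\sum_r|v_r|^2$.

Choose a set $J$ of $m-1$ indices $s\ge1$ with $\varphi_s\ne0$, and let $Y'=Y_0-\sum_{s\in J}\varphi_s\varepsilon_{-s}$. By independence, each $s\in J$ contributes to $v_r$ a factor that is bounded by (1). Hence
$$
|v_r|\le C(1+|t|)^{1-m}\times\begin{cases}1,&r\in J,\\ |E\varepsilon_{-r}e^{itY'}|,&r\notin J.\end{cases}
$$
The variables $\varepsilon_{-r}/\sigma$ are orthonormal, so Bessel's inequality gives $\sum_r|E\varepsilon_{-r}e^{itY'}|^2\le\sigma^2$. Squaring the bound on $|v_r|$ and summing over $r$ completes the proof. ∎

## 3. Proof of the theorem

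For random functions $A_n$ and deterministic functions $a_n\ge0$, write $A_n\preceq a_n$ if
$$
|A_n(t)|\le\eta_nB_n(t)\quad\text{and}\quad EB_n(t)^2\le a_n(t)^2\qquad\text{for all }t,
$$
for some random functions $B_n\ge0$ and some $\eta_n=O_p(1)$ not depending on $t$. No independence between $\eta_n$ and $B_n$ is required. Such bounds can be added, and multiplied by deterministic functions. By Tonelli's theorem and Markov's inequality,
$$
A_n\preceq a_n\quad\Longrightarrow\quad \|A_n\|_1=O_p(\|a_n\|_1)\ \text{ and }\ \|A_n\|_2=O_p(\|a_n\|_2). \tag{4}
$$

### Step 1. Taylor expansion

Put
$$
U(t)=\mathbb P_ne^{it\varepsilon_j}-\alpha(t),\qquad V(t)=\mathbb P_ne^{itY_j}-\beta(t),\qquad L(t)=it\,\Delta^\top\mu(t).
$$
By the two lemmas and (R),
$$
U,V\preceq n^{-1/2},\qquad L\preceq(q/n)^{1/2}. \tag{5}
$$
Define $R_\varepsilon$ and $R_Y$ by
$$
\mathbb P_ne^{it\hat\varepsilon_j}=\alpha+U+R_\varepsilon,\qquad \mathbb P_ne^{it\hat Y_j}=\beta+V+L+R_Y .
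$$
With $T_j=\sum_{s>p}\varrho_sX_{j-s}$ we have
$$
\hat Y_j-Y_j=\varepsilon_j-\hat\varepsilon_j=\Delta^\top\mathbf X_{j-1}-T_j .
$$
For real $x$ and $y$, $|e^{i(x-y)}-1-ix|\le|y|+x^2$. Therefore
$$
|R_Y(t)|\le|t|\,|\Delta|\,\big|\mathbb P_n\mathbf X_{j-1}e^{itY_j}-\mu(t)\big|+|t|\,\mathbb P_n|T_j|+t^2|\Delta|^2\,\mathbb P_n|\mathbf X_{j-1}|^2 .
$$
The same bound holds for $R_\varepsilon$, with the centered vector replaced by $\mathbb P_n\mathbf X_{j-1}e^{it\varepsilon_j}$. This vector is also centered, because $\mathbf X_{j-1}$ has mean zero and is independent of $\varepsilon_j$.

By Lemma 1, each of these two vectors has expected squared norm at most $Cp/n$. Taking expectations shows that $\mathbb P_n|\mathbf X_{j-1}|^2=O_p(p)$ and, by (Q), that $\mathbb P_n|T_j|=O_p(n^{-1/2-\zeta})$. Using (R) and $\sqrt{pq}\le pq$, we obtain
$$
R_\varepsilon,R_Y\preceq |t|\,n^{-1/2-\zeta}+(|t|+t^2)\,pq/n .
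$$
The definition of $s_n$ gives $n^{-1/2-\zeta}\le b^{3/2}s_n$ and $pq/n\le b^{5/2}s_n$. The right side is thus at most $2b^{3/2}s_n|t|(1+|bt|)$, and so
$$
\kappa_bR_\varepsilon,\ \kappa_bR_Y\preceq b\,s_n\,|t|\,w_b(t), \tag{6}
$$
where $w(t)=(1+|t|)|\kappa(t)|$ and $w_b(t)=b^{1/2}w(bt)$. By (3), the norms $\|w_b\|_2=\|w\|_2$ and $\|bt\,w_b\|_2=\|tw\|_2$ are finite.

### Step 2. The identity

The density $f$ is bounded and continuous. So are $g$ and $h$, which are mixtures of translates of a rescaled $f$. The functions $\hat f$, $\hat g$ and $\mathbb H_n$ are bounded and integrable. Hence $D_n$ is continuous and integrable, and Fourier inversion gives $2\pi\|D_n\|_\infty\le\|\mathcal FD_n\|_1$.

Since $\mathcal Ff'=-it\alpha$ and $\mathcal F\mathbb H_n=\kappa_b\Delta^\top\mu$, we have
$$
\mathcal FD_n=\kappa_b^2(\alpha+U+R_\varepsilon)(\beta+V+L+R_Y)-\alpha\beta-\alpha V-\beta U-\kappa_b\alpha L .
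$$
Multiplying out gives $\mathcal FD_n=I_1+\dots+I_5$, where
$$
\begin{aligned}
I_1&=(\kappa_b^2-1)\,\alpha\beta,\\
I_2&=(\kappa_b^2-1)(\beta U+\alpha V),\\
I_3&=\kappa_b(\kappa_b-1)\,\alpha L,\\
I_4&=\kappa_b^2(\beta R_\varepsilon+\alpha R_Y),\\
I_5&=\kappa_b(U+R_\varepsilon)\cdot\kappa_b(V+L+R_Y).
\end{aligned}
$$

### Step 3. Each term is $o_p(n^{-1/2})$ in $L_1$

Note that $\|\kappa_b\|_2=b^{-1/2}\|\kappa\|_2$, and put $\lambda_n=(q/(nb))^{1/2}$. Condition (B) gives
$$
\lambda_n=o(n^{-1/4}),\qquad b^m=O(n^{-1/2}),\qquad s_n=o(n^{-1/4}),\qquad bs_n=O(n^{-1/2}).
$$

**Term 1.** By (3), the function $|\kappa(u)^2-1|/|u|^m$ is bounded and tends to $0$ as $u\to0$. By (2) and dominated convergence,
$$
\|I_1\|_1=b^m\int\frac{|\kappa(bt)^2-1|}{|bt|^m}\,|t^m\alpha(t)\beta(t)|\,dt=o(b^m)=o(n^{-1/2}).
$$

**Term 2.** By (4) and (5), followed by (2) and dominated convergence,
$$
\|I_2\|_1=O_p\Big(n^{-1/2}\int|\kappa_b^2-1|\,(|\alpha|+|\beta|)\,dt\Big)=o_p(n^{-1/2}).
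$$

**Term 3.** By (3), $|\kappa_b(t)-1|\le C|bt|^{m-1}$ for all $t$. Lemma 2 then gives $|\kappa_b-1|\,|\mu|\le Cb^{m-1}$. By Cauchy–Schwarz,
$$
\|I_3\|_1\le Cb^{m-1}|\Delta|\,\|\kappa_b\|_2\,\|t\alpha\|_2=O_p(b^{m-1}\lambda_n).
$$
This is $o_p(n^{-1/2})$, since $b^{m-1}\le b^{m/2}=O(n^{-1/4})$.

**Term 4.** Put $\psi=|t|(|\alpha|+|\beta|)$, which lies in $L_2$ by (2). By (4), (6) and the boundedness of $\kappa$,
$$
\|I_4\|_1=O_p\Big(bs_n\int\psi w_b\,dt\Big).
$$
Since $bs_n=O(n^{-1/2})$, it suffices to show that the integral tends to $0$. Split it at $|t|=b^{-1/2}$ and apply Cauchy–Schwarz to each part:
$$
\int\psi w_b\,dt\le\|\psi\|_2\,\big\|w\mathbf 1_{\{|t|\le b^{1/2}\}}\big\|_2+\big\|\psi\mathbf 1_{\{|t|>b^{-1/2}\}}\big\|_2\,\|w\|_2\longrightarrow0 .
$$

**Term 5.** By (4) and (5), the $L_2$-norms of $\kappa_bU$, $\kappa_bV$ and $\kappa_bL$ are $O_p(\lambda_n)$. By (4) and (6), those of $\kappa_bR_\varepsilon$ and $\kappa_bR_Y$ are $O_p(s_n)$. By Cauchy–Schwarz,
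$$
\|I_5\|_1=O_p\big((\lambda_n+s_n)^2\big)=o_p(n^{-1/2}).
$$

This proves the theorem. ∎

## 4. The root-$n$ rate

The same estimates give uniform root-$n$ consistency in the two situations considered in [8]. Let $\Sigma_n=E[\mathbf X_0\mathbf X_0^\top]$.

**Corollary.** *In addition to the hypotheses of the theorem, assume one of the following:*

(a) $|\Delta|=O_p(n^{-1/2})$;

(b) $|\Delta-\Gamma_n|=O_p(n^{-1/2})$, *where* $\Gamma_n=\Sigma_n^{-1}\mathbb P_n\mathbf X_{j-1}\varepsilon_j$.

*Then $\|\hat h-h\|_\infty=O_p(n^{-1/2})$.*

*Proof.* We have $\mathcal F(\hat h-h)=\mathcal FD_n+\alpha V+\beta U+\kappa_b\alpha L$. By the theorem, (2), (4) and (5), it suffices to show $L\preceq n^{-1/2}$. The bound $|t\mu(t)|\le C$ settles case (a), and also the contribution of $\Delta-\Gamma_n$ in case (b).

The vector $\Gamma_n$ is an average of martingale differences, with covariance matrix $\sigma^2\Sigma_n^{-1}/(n-p)$. The spectral density of $(X_j)$ is $\sigma^2|\phi(e^{i\theta})|^2/(2\pi)$. So the eigenvalues of $\Sigma_n$ are at least $\sigma^2\min_{|z|=1}|\phi(z)|^2$, which is positive by (I). Hence $E|t\,\Gamma_n^\top\mu(t)|^2\le C/n$. ∎

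Case (a) covers smooth parametric models for the $\varrho_s$. Case (b) is the usual expansion of the least squares estimator. It holds when $E\varepsilon_0^4<\infty$, $p^3/n\to0$ and $np\sum_{s>p}\varrho_s^2\to0$; see Berk [1] and [8, Lemma 1].

## 5. Remarks

1. **Hypotheses.** Condition (F₀) is strictly weaker than (F). It needs no moment beyond the second and allows $f'$ to be unbounded, as for a centered gamma density with shape parameter in $(3/2,2)$. Condition (S) was never used. Omitting it does not widen the theorem, however, because it follows from the other assumptions. Indeed, (B) gives $p_n\le n^{1/2}$ eventually, so (Q) gives $\sum_{s>r}|\varrho_s|=O(r^{-1-2\zeta})$. Hence $\sum_s s|\varrho_s|<\infty$, and (S) follows from $\phi'=-\phi^2\,(1/\phi)'$.

2. **The drift of $\hat g$.** The bound on $\|\hat g-g\|_2$ used to derive (1.5) in [8] does not display the term $\hat\Delta^\top\mu_n'$ that appears in Lemma 12 there. The Fourier transform of that term is $-\kappa_bL$. Here it is accounted for in $I_3$ and $I_5$, for every $m$ and every $q_n$ allowed by (B). This is why Lemma 2 records the full decay $(1+|t|)^{1-m}$.

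3. **Scope.** The paper [8] also contains results of independent interest on residual-based kernel estimators, and it discusses weak convergence in $C_0(\mathbb R)$. These are not part of Theorem A, and we do not reprove them.
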